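\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ff}{\widehat{f}}
\newcommand{\Fmu}{\widehat{\mu}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{A short construction of plasma echoes\\ near Penrose stable equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}

Grenier, Nguyen and Rodnianski proved that, near a Penrose stable equilibrium of the Vlasov-Poisson system on $\TT\times\RR$, a superposition of small waves of arbitrarily high frequency generates a global solution whose electric field decays in spite of its echoes. We give a short proof of their theorem. The order of a wave in the perturbation series is treated as one more frequency. A single weight then controls all the waves, and the echoes are handled by one pointwise inequality. We also make explicit a restriction on the radius of analyticity, and show that it cannot be dropped.

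%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%

Two effects govern a collisionless plasma long after it has been disturbed.

\begin{itemize}

\item {\em Landau damping.} Free streaming carries the perturbation to high frequencies in velocity, where it no longer contributes to the density, and the electric field dies out \cite{Landau}.

\item {\em Plasma echoes.} A wave of frequency $(k_1,\eta_1)$ in $(x,v)$ is visible in the field only around the time $\eta_1/k_1$. Its interaction with a second wave creates the frequency $(k_1+k_2,\eta_1+\eta_2)$, which may become visible much later \cite{Gould}. The new wave interacts in its turn, so that echoes occur at every order in the amplitude.

\end{itemize}

Mouhot and Villani \cite{MV} proved that damping prevails near a stable equilibrium when the perturbation is small in an analytic norm. Simpler proofs, reaching wider Gevrey classes, followed in \cite{BMM,GNR1,IPWW}; see also the accounts in \cite{BedNotes,Nguyen}. In Sobolev spaces, long chains of echoes obstruct such a theory \cite{Bedrossian}. Grenier, Nguyen and Rodnianski \cite{GNR2} found a family of oscillatory data, arbitrarily large in all these norms, for which every wave can be followed individually and the field still decays. The purpose of this note is to give a short proof of their result.

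Let $\TT=\RR/2\pi\ZZ$. A perturbation $f$ of an equilibrium $\mu(v)$ satisfies
\begin{equation}\label{VP}
\partial_t f+v\partial_x f+E\partial_v(\mu+f)=0,\qquad \partial_xE=\rho=\int_\RR f\,dv
\end{equation}
on $\TT\times\RR$, where $E$ has mean zero. We write $\widehat h(\xi)=\int h(v)e^{-i\xi v}dv$, denote by $\Ff(t,n,\xi)$ the transform of the $n$-th Fourier coefficient of $f$ in $x$, and set $\br{z}=(1+|z|^2)^{1/2}$. Two assumptions are made on $\mu\in L^1(\RR)$.

\begin{itemize}

\item Analyticity: for some $C_\mu,\theta_0>0$,
\begin{equation}\label{reg-mu}
|\Fmu(\xi)|\le C_\mu e^{-\theta_0|\xi|}.
\end{equation}

\item Penrose stability: for some $\kappa_0>0$,
\begin{equation}\label{Penrose}
\Big|1+\int_0^\infty e^{-\zeta t}\,t\,\Fmu(nt)\,dt\Big|\ge\kappa_0,\qquad n\in\ZZ\setminus\{0\},\quad \Re\zeta\ge0.
\end{equation}

\end{itemize}
The bound on $\widehat{\br{v}^2\mu}$ assumed in \cite{GNR2} will not be needed. The initial data are
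\begin{equation}\label{data}
f^0(x,v)=\eps\sum_{k\in\ZZ\setminus\{0\},\ \eta\in\ZZ}f^0_{k,\eta}(v)\,e^{iKkx+iL\eta v},
\qquad |\Ff^0_{k,\eta}(\xi)|\le e^{-2\lambda_0\br{k,\eta,\xi}},
\end{equation}
where the $\Ff^0_{k,\eta}$ are continuous, as they are when the $f^0_{k,\eta}$ are integrable. The data may be complex valued.

We work with solutions that are analytic on bounded time intervals. This means that $\Ff$ is continuous and that, for each $T$, there are $a,C>0$ with $|\Ff(t,n,\xi)|\le Ce^{-a\br{n,\xi}}$ for $0\le t\le T$. The density is given by $\widehat\rho(t,n)=\Ff(t,n,0)$. Remark \ref{rem-real} extends uniqueness to classical solutions.

\begin{theorem}\label{theo}
Assume \eqref{reg-mu}--\eqref{Penrose}. There is $\theta\in(0,\theta_0)$, depending only on $\mu$, with the following property. Given $\lambda_0,C_0>0$ and $0<\lambda_1<\min\{2\lambda_0,\theta\}$, there are $\eps_0,C_1>0$ such that, for all integers $K\ge1$, all $0\le L\le C_0K$ and all $|\eps|\le\eps_0$, the system \eqref{VP} with data \eqref{data} has a unique global solution. It has the expansion
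\begin{equation}\label{series}
f(t,x,v)=\sum_{k,\eta\in\ZZ,\ p\ge1}\eps^pf_{k,\eta,p}(t,v)\,e^{iKkx+i(L\eta-Kkt)v},
\end{equation}
where, for all $t\ge0$ and all $k,\eta,p,\xi$,
\begin{equation}\label{main}
|\Ff_{k,\eta,p}(t,\xi)|\le C_1^p\,e^{-\lambda_1\br{k,\eta,p,\xi}}.
\end{equation}
The electric field
\begin{equation}\label{field}
E(t,x)=\sum_{k\ne0,\ \eta\in\ZZ,\ p\ge1}\eps^p\,\Ff_{k,\eta,p}(t,Kkt-L\eta)\,\frac{e^{iKkx}}{iKk}
\end{equation}
decays exponentially in $W^{s,q}(\TT)$ for all $s\ge0$ and $1\le q\le\infty$.

Moreover, any $\theta\in(0,\theta_0)$ may be used if $K$ is restricted to $K\ge K_0(\mu,\theta)$.
\end{theorem}

The choice $\lambda_1=\lambda_0$ gives \cite[Theorem 1.1]{GNR2}. It requires $\lambda_0<\theta$. This restriction is not displayed in the statement of \cite{GNR2}, but the proof there uses a stronger one: $\lambda_0$ is at most a quarter of the decay rate of the resolvent kernel (Section 3.4 of the arXiv version). Some restriction is necessary, since we show in Section \ref{sec-sharp} that \eqref{main} can fail for every $\lambda_1>\theta_0$. For large $K$, the threshold $\theta_0$ is therefore the best possible. When $\lambda_0\ge\theta$, the theorem still applies, and only the exponent in \eqref{main} is lowered.

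We keep from \cite{GNR2} the expansion \eqref{series}, its recursion, and the use of a shrinking radius of analyticity together with an extra power of time on the density. In that paper the radius also depends on $p$, and the echo integral is estimated in five regimes, according to the orders, times and spatial frequencies involved. Here $(k,\eta,p,\xi)$ is regarded as a single frequency, and one weight is attached to it. The polynomial factor in this weight makes all the sums over interacting waves converge, including the sum over orders, and the five regimes give way to the pointwise inequality \eqref{echo}. The resolvent kernel is needed only in $L^2$, which removes the contour deformation from the linear theory.

Weights of this type, and the negative power of the lower frequency that they gain in a product, come from \cite{BMM,GNR1}. The closest argument is that of Nguyen \cite[Section 2]{Nguyen}, who bounds a similar quotient of weights in a bootstrap for small analytic data, without following individual waves. Treating the Penrose condition in $L^2$ goes back to \cite{MV}. Apart from elementary analysis, the only result we quote is the Paley-Wiener theorem.

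%%%%%%%%%%%%%%%%%%%%
\section{Linear theory}
%%%%%%%%%%%%%%%%%%%%

For $n\in\ZZ\setminus\{0\}$ and a continuous source $S$, consider the Volterra equation
\begin{equation}\label{Volterra}
\rho(t)+\int_0^t(t-s)\,\Fmu(n(t-s))\,\rho(s)\,ds=S(t).
\end{equation}
Let $\cL$ be the Laplace transform and $*$ the convolution on $[0,\infty)$. The Paley-Wiener theorem \cite[Theorem 19.2]{Rudin} states that $\cL$ is an isometry from $L^2(0,\infty)$ onto the space of holomorphic functions $\Phi$ on $\{\Re\zeta>0\}$ for which the squared norm $\sup_{a>0}\frac1{2\pi}\int|\Phi(a+ib)|^2db$ is finite.

\begin{proposition}\label{prop-lin}
There is $\theta\in(0,\theta_0)$, depending only on $\mu$, such that the unique continuous solution of \eqref{Volterra} is $\rho=S+G_n*S$, with
\begin{equation}\label{bd-G}
\big\|e^{\theta|n|t}G_n\big\|_{L^2(0,\infty)}\le C(\mu,\theta).
\end{equation}
Any $\theta\in(0,\theta_0)$ may be used for $|n|\ge K_0(\mu,\theta)$.
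\end{proposition}

\begin{proof}
Let $h_\theta(t)=e^{\theta|n|t}\,t\,\Fmu(nt)$. By \eqref{reg-mu}, $h_\theta$ is bounded in $L^1\cap L^2$ uniformly in $n$, and
$$
\|h_\theta-h_0\|_{L^1}\le\frac{C_\mu}{n^2}\Big(\frac1{(\theta_0-\theta)^2}-\frac1{\theta_0^2}\Big).
$$
This is at most $\kappa_0/2$ if $\theta$ is small or if $|n|$ is large. Then \eqref{Penrose} gives
\begin{equation}\label{strip}
|1+\cL h_\theta(\zeta)|\ge\kappa_0/2,\qquad\Re\zeta\ge0.
\end{equation}
By the Paley-Wiener theorem, $-\cL h_\theta/(1+\cL h_\theta)=\cL R$ for some $R$ with $\|R\|_{L^2}\le2\kappa_0^{-1}\|h_\theta\|_{L^2}$, and $R+h_\theta+h_\theta*R=0$. Hence $G_n=e^{-\theta|n|t}R$ satisfies \eqref{bd-G} and $G_n+h_0+h_0*G_n=0$. It follows that $S+G_n*S$ solves \eqref{Volterra}. Gronwall's lemma gives uniqueness.
\end{proof}

Any $\theta\in(0,\theta_0)$ for which \eqref{strip} holds would serve equally well. The decay rate of the resolvent in \cite{GNR2} is chosen by the same condition.

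%%%%%%%%%%%%%%%%%%%%
\section{Construction}
%%%%%%%%%%%%%%%%%%%%

From now on, constants implicit in $\lesssim$ depend only on $\mu,\theta,\lambda_0,\lambda_1$ and $C_0$.

\subsection{Setup}

Let $F(t,n,\xi)=\Ff(t,n,\xi-nt)$ be the Fourier transform of $f(t,x+vt,v)$, and let $M(n,\xi)=\mathbf 1_{n=0}\,\Fmu(\xi)$. In our class of solutions, \eqref{VP} is equivalent to
\begin{equation}\label{profile}
F(t,n,\xi)=\Ff^0(n,\xi)-\sum_{l\ne0}\int_0^t\frac{\xi-ns}{l}\,F(s,l,ls)\,(M+F)(s,n-l,\xi-ls)\,ds.
\end{equation}
Note that \eqref{profile} forces $F(t,0,0)=0$, so that $\rho$ has mean zero. The expansion \eqref{series} says that $F$ is supported on $n\in K\ZZ$ and that
\begin{equation}\label{series-F}
F(t,Kk,\xi)=\sum_{\eta\in\ZZ,\ p\ge1}\eps^p\,\Ff_{k,\eta,p}(t,\xi-L\eta).
\end{equation}

We write $\alpha=(k,\eta,p)$, $z=(\alpha,\xi)\in\RR^4$ and $g(t,z)=\Ff_\alpha(t,\xi)$, and call $p$ the order of $\alpha$ and of $z$. The equilibrium is included as the only wave of order zero: $f_{0,0,0}=\mu$, and $f_{k,\eta,0}=0$ for $(k,\eta)\ne(0,0)$. Set
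$$
\omega_t(z)=\frac{\xi+L\eta}{K}-kt,\qquad z_\alpha(t)=(\alpha,\,Kkt-L\eta),\qquad\rho_\alpha(t)=g(t,z_\alpha(t)).
$$
Thus $\omega_t$ is linear in $z$ and vanishes at $z_\alpha(t)$, and $\rho_\alpha$ is the density carried by the wave $\alpha$. Inserting \eqref{series-F} in \eqref{profile} leads us to require, for $p\ge1$,
\begin{equation}\label{rec}
g(t,z)=g^0(z)-\sum_{\substack{\alpha'=(k',\eta',p')\\ k'\ne0,\ 1\le p'\le p}}\int_0^t\frac{\omega_s(z)}{k'}\,\rho_{\alpha'}(s)\,g\big(s,z-z_{\alpha'}(s)\big)\,ds.
\end{equation}
Here $g^0(z)=\Ff^0_{k,\eta}(\xi)$ if $p=1$ and $k\ne0$, and $g^0(z)=0$ otherwise.

The hypothesis $L\le C_0K$ gives, with $c=1+C_0$ and for $s\ge0$,
\begin{equation}\label{geom}
\big|\,|\omega_s(z)|-|k|s\,\big|\le\frac{|\xi+L\eta|}{K}\le c\br{z}.
\end{equation}
This is the reason why the estimates are uniform in $K$ and $L$. In particular,
\begin{equation}\label{geom2}
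|\omega_s(z)|\le c(1+s)\br{z},\qquad |k|(1+t)\le2c\br{z_\alpha(t)}.
\end{equation}

\subsection{Resolution of the density equation}

Let $N(t,z)$ be the part of the sum in \eqref{rec} where $p'<p$. It involves only waves of order less than $p$, and it vanishes for $p=1$. Among the terms with $p'=p$, only $\alpha'=\alpha$ contributes. Hence \eqref{rec} reads
\begin{equation}\label{rec2}
g(t,z)=g^0(z)-N(t,z)-\int_0^t\frac{\omega_s(z)}{k}\,\rho_\alpha(s)\,\Fmu\big(K\omega_s(z)\big)\,ds,
\end{equation}
where the integral is absent if $k=0$. For $k\ne0$, evaluate at $z=z_\alpha(t)$, where $\omega_s(z)=k(t-s)$. We find that $\rho_\alpha$ solves \eqref{Volterra} with $n=Kk$ and source
$$
S_\alpha(t)=g^0(z_\alpha(t))-N(t,z_\alpha(t)).
$$
Given the lower orders, we therefore define $\rho_\alpha=S_\alpha+G_{Kk}*S_\alpha$ for $k\neq0$, and then define $g$ by \eqref{rec2}. The Volterra equation ensures that $g(t,z_\alpha(t))=\rho_\alpha(t)$, so \eqref{rec} holds. The estimates below show that the series $N$ converges absolutely and locally uniformly in $(t,\xi)$. Thus each step is well defined and produces continuous functions.

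\subsection{Inductive estimates}

Fix $\delta>0$ with $\lambda_1+\delta<\min\{2\lambda_0,\theta\}$, and define
$$
\lambda(t)=\lambda_1+\frac{\delta}{\sqrt{1+t}},\qquad A(t,z)=\br{z}^{10}e^{\lambda(t)\br{z}},\qquad w_\alpha(t)=(1+t)^3A(t,z_\alpha(t)).
$$
We measure the waves of order $p$ by
$$
X_p=\sup_{t,k,\eta,\xi}A(t,z)|g(t,z)|,\qquad Y_p=\sup_{t,\,k\ne0,\,\eta}w_\alpha(t)|\rho_\alpha(t)|.
$$
Since $\lambda(0)<\theta_0$, we have $X_0\lesssim1$.

\begin{proposition}\label{prop-ind}
There is $B\ge1$, independent of $K$ and $L$, such that $X_p+Y_p\le B^{2p-1}$ for all $p\ge1$.
\end{proposition}

The nonlinear analysis is contained in the following property of the weight.

\begin{lemma}\label{lem-I}
With $z'=z_{\alpha'}(s)$ and $z''=z-z'$, let
$$
I(t,z)=\sum_{\alpha'\in\ZZ^3,\ k'\ne0}\ \int_0^t\frac{|\omega_s(z)|}{(1+s)^3}\,\frac{A(t,z)}{A(s,z')A(s,z'')}\,ds.
$$
Then $I(t,z)\lesssim1$ for all $t\geq0$ and $z$, and $I(t,z_\alpha(t))\lesssim(1+t)^{-3}$ if $k\ne0$.
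\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop-ind} using Lemma \ref{lem-I}]
Let $Q_1=1$, and $Q_p=\max_{0<q<p}Y_qX_{p-q}$ for $p\ge2$. By the definitions of $X$, $Y$ and $I$,
$$
A(t,z)|N(t,z)|\le Q_p\,I(t,z).
$$
The data appear only when $p=1$. In that case $\br{z}\le1+\br{k,\eta,\xi}$, and since $\lambda(0)<2\lambda_0$ we have $\br{z}^3A(t,z)|g^0(z)|\lesssim1$. Lemma \ref{lem-I} and the second inequality in \eqref{geom2} now give, for every $p\ge1$,
\begin{equation}\label{source}
A(t,z)|g^0(z)-N(t,z)|\lesssim Q_p,\qquad w_\alpha(t)|S_\alpha(t)|\lesssim Q_p\quad(k\neq0).
\end{equation}

Let $n=Kk\ne0$ and $r=|n|(t-s)$ for $s\le t$. As $|z_\alpha(t)-z_\alpha(s)|=r\ge t-s$ and $\lambda$ decreases,
$$
w_\alpha(t)\le(1+r)^{13}e^{\lambda(0)r}\,w_\alpha(s).
$$
Using $\lambda(0)<\theta$, the Cauchy-Schwarz inequality and \eqref{bd-G}, we get
$$
w_\alpha(t)|\rho_\alpha(t)|\lesssim Q_p\Big(1+\int_0^\infty(1+|n|\tau)^{13}e^{\lambda(0)|n|\tau}|G_n(\tau)|\,d\tau\Big)\lesssim Q_p.
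$$
So $Y_p\lesssim Q_p$. The integral in \eqref{rec2} is one term of the sum in \eqref{rec}, so its product with $A(t,z)$ is at most $Y_pX_0I(t,z)\lesssim Q_p$ in modulus. With \eqref{source}, this proves $X_p+Y_p\le BQ_p$ for some $B\ge1$ independent of $p,K,L$. By induction $Q_p\le B^{2p-2}$, and the proposition follows.
\end{proof}

\subsection{Estimates on the interaction}

\begin{proof}[Proof of Lemma \ref{lem-I}]
Put
$$
m=\min\{\br{z'},\br{z''}\},\qquad D=(\lambda(s)-\lambda(t))\br{z}\ge0.
$$
Since $\br{z}\le\br{z'}+\br{z''}\le2\br{z'}\br{z''}/m$, we have
$$
\frac{A(t,z)}{A(s,z')A(s,z'')}\le2^{10}\,m^{-10}e^{-D}.
$$
Moreover $m^{-4}\le\br{\alpha'}^{-4}+\br{\alpha-\alpha'}^{-4}$, which is independent of $s$ and summable over $\alpha'\in\ZZ^3$, uniformly in $\alpha$. It is thus enough to prove the two bounds, uniformly in $\alpha'$, for
$$
J=\int_0^t\frac{|\omega_s(z)|}{(1+s)^3}\,m^{-6}e^{-D}\,ds.
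$$

For the first bound, \eqref{geom2} and $|\lambda'(s)|=\frac\delta2(1+s)^{-3/2}$ give
$$
J\le\frac{2c}{\delta}\int_0^t|\lambda'(s)|\br{z}e^{-D}\,ds=\frac{2c}{\delta}\int_0^t\partial_s\big(e^{-D}\big)\,ds\le\frac{2c}\delta.
$$

For the second bound, let $z=z_\alpha(t)$ with $k\ne0$, and set $u=|\omega_s(z)|=|k|(t-s)$. We claim that
\begin{equation}\label{echo}
m^{-6}e^{-D}\lesssim(1+u)^{-6}.
\end{equation}
This is clear if $u\le cm$, so assume $u>cm$. Recall that $\omega_s(z')=0$, whence $|\omega_s(z'')|=u$. Of the two points $z'$ and $z''$, take one that realizes the minimum $m$. Its first coordinate is a nonzero integer: for $z'$ because $k'\ne0$, and for $z''$ because otherwise \eqref{geom} would give $u\le cm$. Applying \eqref{geom} to this point, we obtain $s\le u+cm\le2u$. As $t-s\le u$ and $1\le u$, it follows that $1+t\le4u$. By the convexity of $\lambda$ and \eqref{geom2},
$$
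D\ge(t-s)|\lambda'(t)|\br{z}\ge\frac{\delta u}{4c\sqrt{1+t}}\ge\frac{\delta}{8c}\sqrt u,
$$
which proves \eqref{echo}. Finally $1+t\le(1+s)(1+u)$, and so
$$
J\lesssim\frac1{(1+t)^3}\int_0^t\frac{ds}{(1+u)^2}\le\frac1{(1+t)^3}.\qedhere
$$
\end{proof}

\subsection{Convergence and uniqueness}

\begin{proof}[Proof of Theorem \ref{theo}]
Proposition \ref{prop-ind} gives \eqref{main} with $C_1=B^2$. Let $\eps_0=1/(2C_1)$. Since $\br{Kk,\xi}\lesssim K\br{\alpha,\xi-L\eta}$, the series \eqref{series-F} converges absolutely to a continuous function that decays exponentially in $(n,\xi)$, uniformly in time. We may therefore evaluate \eqref{rec} at $(\alpha,\xi-L\eta)$, multiply by $\eps^p$ and sum over $\eta$ and $p$. The result is \eqref{profile}. This gives a global solution of the form \eqref{series}, with field \eqref{field}. By \eqref{geom2}, $\br{z_\alpha(t)}\ge\frac12\br{\alpha}+\frac t{4c}$ when $k\ne0$. Hence, for each integer $j\ge0$,
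$$
\|\partial_x^jE(t)\|_{L^\infty}\le\sum_{k\ne0,\ \eta,\ p\geq1}(C_1|\eps|)^p|Kk|^{j-1}e^{-\lambda_1\br{z_\alpha(t)}}\le C(j)\,|\eps|\,K^{j-1}e^{-\lambda_1t/(4c)},
$$
which implies the decay in every $W^{s,q}(\TT)$.

Uniqueness follows from the usual Cauchy-Kovalevskaya argument. Let $F$ and $\widetilde F$ be two solutions of \eqref{profile}, and fix $T$. Choose $a,C>0$ so that $F$, $\widetilde F$ and $M$ are bounded by $Ce^{-2a\br{n,\xi}}$ on $[0,T]$. Suppose that $F=\widetilde F$ on $[0,t_0]$. For $b>0$, let $\sigma(t)=a-b(t-t_0)$, and let $H<\infty$ be the supremum of $e^{\sigma(t)\br{n,\xi}}|F-\widetilde F|$ over all $n,\xi$ and $t_0\le t\le\min\{T,t_0+a/b\}$. Subtract the two equations. In each product, one factor is controlled by $H$, and the other has a spare decay $e^{-a|l|}$ or $e^{-a|n-l|}$ that makes the sum over $l$ converge. Therefore
$$
|F-\widetilde F|(t,n,\xi)\le C'H\int_{t_0}^t\br{n,\xi}e^{-\sigma(s)\br{n,\xi}}\,ds\le\frac{C'}{b}He^{-\sigma(t)\br{n,\xi}},
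$$
where $C'$ depends only on $a,C,T$. Taking $b=2C'$ gives $H=0$. Starting from $t_0=0$, finitely many such steps cover $[0,T]$.
\end{proof}

\begin{remark}\label{rem-real}
Suppose that $\mu$ and $f^0$ are real and that $\mu+f^0\in W^{1,1}(\TT\times\RR)$. Then $f$ is real, by uniqueness, and $\mu+f$ is transported by the measure preserving flow of $(v,E)$. Since $\partial_xE$ is bounded, $\mu+f$ remains bounded in $W^{1,1}$ on bounded time intervals. Let $(\widetilde f,\widetilde E)$ be any real $C^1$ solution with the same data and with $\widetilde f$ continuous in time with values in $L^1$. The difference $h=\widetilde f-f$ satisfies
$$
(\partial_t+v\partial_x+\widetilde E\partial_v)h=(E-\widetilde E)\,\partial_v(\mu+f),\qquad\|E-\widetilde E\|_{L^\infty}\le\|h\|_{L^1},
$$
so Gronwall's lemma in $L^1$ gives $h=0$.
\end{remark}

\subsection{Necessity of the restriction on $\lambda_1$}\label{sec-sharp}

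This section is not needed for the proof of Theorem \ref{theo}. Take $\mu(v)=\frac14\sech(\pi v/4)$, so that $\Fmu(\xi)=\sech2\xi$ lies between $e^{-2|\xi|}$ and $2e^{-2|\xi|}$. Then \eqref{reg-mu} holds with $\theta_0=2$, as does the additional bound assumed in \cite{GNR2}. The kernel $t\,\Fmu(nt)$ has norm at most $1/(2n^2)$ in $L^1(0,\infty)$, which gives \eqref{Penrose}.

Let $L=K\ge4$, and let the only nonzero coefficients of the data be $\Ff^0_{\pm1,0}(\xi)=\beta e^{-\xi^2}$, with $\beta>0$ so small that \eqref{data} holds for the given $\lambda_0$. Equation \eqref{Volterra} shows that $\rho_{1,0,1}$ is real and that $|\rho_{1,0,1}(t)-\beta e^{-K^2t^2}|\le\beta/K^2$. Hence $\rho_{1,0,1}\ge\beta/4$ on $[0,1/K]$, and \eqref{rec2} yields
$$
\lim_{\eps\to0}\frac1\eps F\Big(\frac1K,K,\frac K2\Big)=\Ff_{1,0,1}\Big(\frac1K,\frac K2\Big)\le\beta e^{-K^2/4}-\frac{\beta}{16K}e^{-K}.
$$
On the other hand, suppose that the solution has some expansion \eqref{series} satisfying \eqref{main}, with $C_1$ independent of $K$ and $\eps$. Since $|K/2-L\eta|=K|1/2-\eta|$, formula \eqref{series-F} gives $|F(t,K,K/2)|\le C|\eps|e^{-\lambda_1K/2}$ for small $\eps$, with $C$ independent of $K$. Letting $K\to\infty$, we conclude that $\lambda_1\le2=\theta_0$.

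\begin{thebibliography}{99}

\bibitem{Bedrossian} J. Bedrossian, Nonlinear echoes and Landau damping with insufficient regularity. {\em Tunis. J. Math.} 3 (2021), no. 1, 121--205.

\bibitem{BedNotes} J. Bedrossian, A brief introduction to the mathematics of Landau damping. arXiv:2211.13707, 2022.

\bibitem{BMM} J. Bedrossian, N. Masmoudi, and C. Mouhot, Landau damping: paraproducts and Gevrey regularity. {\em Ann. PDE} 2 (2016), no. 1, Art. 4.

\bibitem{Gould} R. W. Gould, T. M. O'Neil, and J. H. Malmberg, Plasma wave echo. {\em Phys. Rev. Lett.} 19 (1967), 219--222.

\bibitem{GNR1} E. Grenier, T. T. Nguyen, and I. Rodnianski, Landau damping for analytic and Gevrey data. arXiv:2004.05979, 2020.

\bibitem{GNR2} E. Grenier, T. T. Nguyen, and I. Rodnianski, Plasma echoes near stable Penrose data. {\em SIAM J. Math. Anal.} 54 (2022), no. 1, 940--953. Our references are to arXiv:2004.05984.

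\bibitem{IPWW} A. D. Ionescu, B. Pausader, X. Wang, and K. Widmayer, Nonlinear Landau damping and wave operators in sharp Gevrey spaces. arXiv:2405.04473, 2024.

\bibitem{Landau} L. Landau, On the vibrations of the electronic plasma. {\em Zh. Eksper. Teoret. Fiz.} 16 (1946), 574--586.

\bibitem{MV} C. Mouhot and C. Villani, On Landau damping. {\em Acta Math.} 207 (2011), no. 1, 29--201.

\bibitem{Nguyen} T. T. Nguyen, Remarks on Landau damping. arXiv:2505.10058, 2025.

\bibitem{Rudin} W. Rudin, {\em Real and Complex Analysis}, third edition. McGraw-Hill, New York, 1987.

\end{thebibliography}

\end{document}
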